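# Partition oracles from chip-firing and min-hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Seshadhri and Stolman proved that bounded-degree graphs in a proper minor-closed family have partition oracles running in time $\mathrm{poly}(d/\varepsilon)$. We give a short, elementary proof. Each vertex starts a deterministic chip-firing process and takes the min-hash of the set of firings as its label. The analysis derives three short lemmas from conservation of mass. Its only outside ingredient is the separator theorem. The oracle runs in time $\tilde O(d^2\varepsilon^{-18})$.

## 1. Introduction

Let $G=(V,E)$ be a graph on $V=[n]$ with maximum degree at most $d$, accessed by neighbor queries. As usual, operations on vertex names and other $O(\log(dn/\varepsilon))$-bit integers have unit cost.

**Definition** ([HKNO], as stated in [KSS]). An *$(\varepsilon,t)$-partition oracle* for a family of graphs is a deterministic procedure with random access to a graph $G$ in the family and to a random seed of length polynomial in the size of $G$. Given a vertex $v$, it returns a set containing $v$, subject to three conditions.

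1. **Consistency.** For every seed, the returned sets form a partition of $V$ into connected parts.
2. **Cut bound.** With probability at least $2/3$, at most $\varepsilon dn$ edges are *cut*, meaning that they join different parts.
3. **Running time.** Every call takes time at most $t$.

Calls share no state, and there is no preprocessing.

Every proper minor-closed family excludes some complete graph $K_h$ as a minor. The main theorem of [KSS] is therefore contained in the following statement.

**Theorem.** Fix $h$. For all $d\ge1$ and $\varepsilon\in(0,1)$, the $K_h$-minor-free graphs of maximum degree at most $d$ have an $(\varepsilon,\mathrm{poly}(d/\varepsilon))$-partition oracle. A call makes $O_h\big(d^2\varepsilon^{-18}\log^9(2/\varepsilon)\big)$ queries, and its running time exceeds this bound by a factor $O_h(\log(2d/\varepsilon))$.

### Previous work

Hassidim, Kelner, Nguyen and Onak [HKNO] introduced partition oracles and achieved time exponential in $\mathrm{poly}(d/\varepsilon)$. Levi and Ron [LR] improved this to $(d/\varepsilon)^{O(\log(1/\varepsilon))}$. Kumar, Seshadhri and Stolman [KSS] obtained the polynomial bound.

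To my knowledge, theirs is the only previous proof. Kumar, Lahiri and Seshadhri [KLS] adapt it to limited independence, which reduces the seed to $\mathrm{poly}(d/\varepsilon)\log n$ bits. Levi and Shoshan [LS] give a simpler algorithm for a weaker object, which returns only a superset of the part.

The oracle of [KSS] removes clusters one after another. Its analysis must therefore show that diffusion in $G$ keeps finding good clusters among the vertices that remain. This takes an adaptation of the Lovász–Simonovits curve method, a division into random phases, a sampling procedure that chooses a cluster size for each phase, and an amortized count of cut edges.

### What is new

In our oracle all vertices choose their labels at once, so there is no set of remaining vertices to control. None of the four ingredients just listed is needed, and neither are sweep cuts or Chernoff bounds. The complete proof is in Sections 2–4 and uses no lemma of [KSS] or its predecessors.

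The exponent is also much smaller. The parameters of [KSS] were not optimized, and its truncation threshold alone is $d^{-60}\varepsilon^{3000}$.

Section 5, which is not needed for the Theorem, gives two by-products. One is a guarantee for every graph that has a good decomposition. The other reduces the seed to $O(\log(1/\varepsilon)+\log\log n)$ bits.

### Credit for the ideas

From [KSS] we keep the plan of assigning anchors by a truncated diffusion, and the observation that separators make the truncation loss small. Lemma 3 is our version of that observation.

The firing process is a fixed-step form of the PageRank push algorithm of Andersen, Chung and Lang [ACL]. The labels are Broder's min-hashes [B], used in the spirit of Kleinberg–Tardos rounding [KT]. Lemma 2 uses the classical trick of testing an equation against a logarithm. It is related to the entropy method for random walks [BDKY], which Fei and Rubinfeld [FR] recently used in a new analysis of bipartiteness testing.

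## 2. The oracle

The oracle has two integer parameters $N>T\ge1$.

**The seed.** Call the elements of $V\times[N]$ *tokens*. Let $B$ be the least power of two with $B\ge N^3$. The seed gives each token an independent uniform priority in $\{0,\dots,B-1\}$. Tokens are ordered by increasing priority, with ties broken lexicographically.

> **Label$(s)$**
>
> 1. Put mass $N$ on $s$ and mass $0$ on all other vertices.
> 2. While some vertex has mass at least $T+1$, *fire* the least such vertex: it sends mass $T/d$ to each neighbor and burns one further unit of its mass.
> 3. Let $f_s(w)$ be the number of times $w$ fired. Return the first token of
> $$S_s=\{(w,j): w\in V,\ 1\le j\le f_s(w)\}.$$
>
> **Part$(v)$**
>
> Run breadth-first search from $v$, using only edges whose endpoints have the same label. Return the vertices reached.

Masses stay nonnegative and each firing burns one unit, so a run has at most $N$ firings. It has at least one because $N>T$. Thus $S_s$ is a set of tokens with $1\le|S_s|\le N$. It depends on $G$ and $s$ but not on the seed.

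## 3. Analysis

In this section $G$ is any graph of maximum degree at most $d$. Sums over $uv\in E$ count each edge once, and inequalities between vectors are coordinatewise. Let $e_s$ be the indicator vector of $s$, and let $L$ be the Laplacian:
$$(Lx)(w)=\sum_{u\sim w}\big(x(w)-x(u)\big),\qquad \langle y,Lx\rangle=\sum_{uv\in E}\big(y(u)-y(v)\big)\big(x(u)-x(v)\big).$$

Let $r_s(w)\in[0,T+1)$ be the mass left on $w$ when the run from $s$ stops. Counting what each vertex sends, receives and burns gives
$$f_s+\tfrac Td\,Lf_s=Ne_s-r_s. \tag{1}$$
Summing the coordinates gives $|S_s|=N-\|r_s\|_1$. Let
$$R=\sum_{s\in V}\|r_s\|_1$$
be the total mass left over in all $n$ runs.

We want $S_u\approx S_v$ for a typical edge $uv$. In other words, $f_s(w)$ should vary slowly with $s$. We show that it is symmetric in $s$ and $w$ up to an error controlled by $R$, that it varies slowly with $w$, and that $R$ is small.

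**Lemma 1 (near symmetry).**

(a) For every $w$, we have $\sum_s f_s(w)\le N$.

(b) We have $\sum_{s,w}|f_s(w)-f_w(s)|\le 2R$.

*Proof.* Let $A=I+\frac TdL$. If $Ax\ge0$, then $x\ge0$. Indeed, at a vertex $w$ minimizing $x$ we have $(Lx)(w)\le0$, so $x(w)\ge(Ax)(w)\ge0$.

In particular, $Ax=0$ forces $x=0$, and $P=A^{-1}$ has nonnegative entries. Since $A$ is symmetric and $A\mathbf 1=\mathbf 1$, the matrix $P$ is symmetric and its rows and columns sum to $1$.

Multiplying (1) by $P$ gives
$$f_s(w)=NP_{ws}-(Pr_s)(w).$$
The errors $(Pr_s)(w)$ are nonnegative, which gives (a). Their sum over all $s,w$ is $R$, which gives (b) because $P_{ws}=P_{sw}$. ∎

Write $H_a=1+\frac12+\dots+\frac1a$, with $H_0=0$.

**Lemma 2 (smoothness).** For every $s$,
$$\sum_{uv\in E}|f_s(u)-f_s(v)|\le dN\sqrt{H_N/T}.$$

*Proof.* Put $f=f_s$ and $g(w)=H_{f(w)}$. For integers $a>b\ge0$ we have $H_a-H_b\ge(a-b)/a$. Hence, for all integers $a,b\ge0$,
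$$|a-b|\le\sqrt{a+b}\,\sqrt{(a-b)(H_a-H_b)}.$$
Apply this on each edge and use Cauchy–Schwarz:
$$\Big(\sum_{uv\in E}|f(u)-f(v)|\Big)^2\le\Big(\sum_{uv\in E}\big(f(u)+f(v)\big)\Big)\cdot\langle g,Lf\rangle .$$
The first factor is at most $d\|f\|_1\le dN$. By (1), $Lf\le\frac{dN}{T}e_s$. Since $0\le g\le H_N$, the second factor is at most $dNH_N/T$. ∎

Call $G$ *$(\eta,k)$-decomposable* if $V$ can be partitioned into blocks of at most $k$ vertices, with at most $\eta dn$ edges between blocks. The blocks appear only in the analysis.

**Lemma 3 (little is left over).** If $G$ is $(\eta,k)$-decomposable, then $R\le 2Tn(k+\eta N)$.

*Proof.* The run from $s$ leaves mass at most $(T+1)k\le2Tk$ inside the block of $s$. Over all $s$, this contributes at most $2Tnk$.

Any mass left outside the block of $s$ was sent along an edge between blocks. By Lemma 1(a), each vertex fires at most $N$ times in all $n$ runs together. So each edge carries total mass at most $2NT/d$, and the edges between blocks carry at most $\eta dn\cdot2NT/d=2Tn\eta N$. ∎

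**Proposition 4.** For every seed, the oracle is consistent and its parts have at most $N$ vertices. A call makes $O(d^2N^2)$ queries and takes time $O(d^2N^2\log(dN))$. If $G$ is $(\eta,k)$-decomposable, then
$$\mathbb E[\text{number of cut edges}]\le dn\left(\sqrt{\frac{H_N}{T}}+6T\Big(\eta+\frac kN\Big)+\frac1N\right). \tag{2}$$

*Proof.* **Consistency and size.** The label of a vertex is determined by $G$ and the seed. The returned sets are the connected components of the graph obtained by deleting all edges with differently labeled endpoints. They therefore partition $V$ into connected parts.

Every vertex $s$ with label $(w,j)$ has $f_s(w)\ge1$. By Lemma 1(a), at most $N$ vertices have this label.

**Cost.** The search computes at most $(d+1)N$ labels, each using at most $N$ firings. All masses are multiples of $1/d$, so they can be stored exactly as integers at most $dN$. Keep the visited vertices, and those ready to fire, in balanced search trees. A firing then costs $d$ queries and $O(d\log(dN))$ time, including reading the priority of its token.

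**Cut edges.** Fix an edge $uv$, and let
$$U=S_u\cup S_v,\qquad J_{uv}=\frac{|S_u\triangle S_v|}{|U|}.$$
If the first token of $U$ lies in $S_u\cap S_v$, then it is the label of both endpoints, and the edge is not cut. Two tokens of $U$ have equal priority with probability at most $\binom{2N}{2}/B\le2/N$. Conditioned on there being no tie, the first token is uniform in $U$. Thus
$$\Pr[uv\text{ is cut}]\le J_{uv}+2/N. \tag{3}$$

We have $N=|S_u|+\|r_u\|_1\le|U|+\|r_u\|_1$ and $J_{uv}\le1$. Therefore
$$NJ_{uv}\le|S_u\triangle S_v|+\|r_u\|_1=\sum_w|f_u(w)-f_v(w)|+\|r_u\|_1 .$$
By the triangle inequality,
$$|f_u(w)-f_v(w)|\le|f_w(u)-f_w(v)|+|f_u(w)-f_w(u)|+|f_v(w)-f_w(v)|.$$
Now sum over all edges. Each vertex lies on at most $d$ of them, so
$$N\sum_{uv\in E}J_{uv}\le\sum_w\sum_{uv\in E}|f_w(u)-f_w(v)|+d\sum_{s,w}|f_s(w)-f_w(s)|+dR.$$
By Lemmas 2 and 1(b), the right side is at most $dnN\sqrt{H_N/T}+3dR$. Lemma 3 then gives
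$$\sum_{uv\in E}J_{uv}\le dn\left(\sqrt{\frac{H_N}{T}}+6T\Big(\eta+\frac kN\Big)\right). \tag{4}$$
Since $|E|\le dn/2$, inequalities (3) and (4) imply (2). ∎

## 4. Proof of the Theorem

We use one published result.

**Separator theorem** (Alon, Seymour and Thomas [AST]). Every $K_h$-minor-free graph on $q$ vertices has a set of at most $h^{3/2}\sqrt q$ vertices whose deletion leaves components of at most $2q/3$ vertices each.

It has the following standard consequence, where $c=6h^{3/2}$: *for every $k\ge1$, a $K_h$-minor-free graph of maximum degree at most $d$ is $(c/\sqrt k,\,k)$-decomposable.*

For completeness, here is the argument. While some component has $q>k$ vertices, delete a separator from it and charge $h^{3/2}/\sqrt q$ to each of its $q$ vertices. Successive components containing a given vertex shrink by a factor of at least $3/2$. So the vertex is charged at most
$$h^{3/2}k^{-1/2}\sum_{i\ge0}(2/3)^{i/2}\le c/\sqrt k.$$
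Hence at most $cn/\sqrt k$ vertices are deleted. Take as blocks the final components and the deleted vertices as singletons. Every edge between blocks touches a deleted vertex, so there are at most $cdn/\sqrt k$ such edges.

Now let $m\ge2$ be an integer, and set
$$T=m^2,\qquad N=m^9,\qquad k=m^6,\qquad\eta=c/m^3 .$$
Since $H_N\le1+9\ln m$, inequality (2) bounds the expected number of cut edges by
$$dn\cdot\frac{\sqrt{1+9\ln m}+6c+7}{m}.$$
This is at most $\varepsilon dn/3$ for a suitable $m=O_h\big(\varepsilon^{-1}\sqrt{\log(2/\varepsilon)}\big)$. Markov's inequality gives the cut bound. Proposition 4 gives consistency and the stated costs, because $N^2=m^{18}$.

Finally, the seed has $O(nN\log N)$ bits, which is polynomial in $n$ when $N\le n$. When $N>n$, the oracle can instead return the whole connected component of $v$. This uses $O(dN)$ queries and no seed, and cuts no edge. ∎

The testers and approximation algorithms of [KSS] use the oracle as a black box, so they can be run with this one.

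## 5. Two by-products

Proposition 4 assumes only that $G$ itself has one good decomposition. Choosing the parameters accordingly gives a statement that does not mention minors.

**Corollary 5.** Let $\eta\in(0,1)$ and $k\ge1$. There is a consistent oracle, making $O(d^2k^2/\eta^2)$ queries per call, that cuts
$$O\big((\eta\log(2k/\eta))^{1/3}\big)\,dn$$
edges in expectation on every $(\eta,k)$-decomposable graph of maximum degree at most $d$.

*Proof.* Let $N=\lceil2k/\eta\rceil$ and $\gamma=(\eta H_N)^{1/3}$, so that $\gamma\ge\eta$. If $\gamma\ge1$, the cut bound is trivial and we take $T=1$.

Otherwise take $T=\lceil\gamma/\eta\rceil$, which satisfies $T\le2\gamma/\eta<N$. The three terms in (2) are then at most $\gamma$, $18\gamma$ and $\gamma$. ∎

Randomness entered the bound on the expected cut only through (3), which concerns at most $2N$ tokens. Standard hashing therefore improves on the $\mathrm{poly}(d/\varepsilon)\log n$ seed length of [KLS].

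**Corollary 6.** Fix $h$. The $K_h$-minor-free graphs of maximum degree at most $d$ have a partition oracle with a seed of $O_h(\log(2/\varepsilon)+\log\log n)$ bits. A call makes $\tilde O_h(d^2\varepsilon^{-18})$ queries and takes time $\mathrm{poly}(d,1/\varepsilon,\log n)$.

*Proof.* We change only the priorities. Encode the tokens by distinct strings of $D=\lceil\log_2(nN)\rceil$ bits. Let $\mathbb F$ be the field whose size is the least power of two that is at least $N^3D$. Read the string of a token $x$ as the coefficients of a polynomial $p_x$ over $\mathbb F$ of degree less than $D$.

The seed consists of four independent uniform elements $z,a_0,a_1,a_2\in\mathbb F$. The priority of $x$ is given by the first $\log_2B$ bits of
$$a_0+a_1p_x(z)+a_2p_x(z)^2 .$$
Constructing $\mathbb F$ and evaluating a priority take time $\mathrm{poly}(N,\log n)$. Consistency and the query bound hold for any priorities.

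Fix an edge $uv$, and let $U=S_u\cup S_v$ and $q=|U|$. If $q=1$, the edge is never cut, so assume $q\ge2$. The values $p_x(z)$ for $x\in U$ are distinct except with probability at most $\binom{2N}2D/|\mathbb F|\le2/N$. Fix a $z$ for which they are distinct. The priorities on $U$ are then uniform and 3-wise independent.

We use the usual second-moment bound for min-hashing (see [KS]). Condition on a token $x\in U$ having priority $i\ge1$. The number of other tokens of $U$ with smaller priority is a sum of pairwise independent indicators, with mean $\mu=(q-1)i/B$. By Chebyshev's inequality, it is zero with probability at most $1/\mu$. Averaging over $i$, the token $x$ is first in $U$ with probability at most
$$\frac1B+\frac{H_B}{q-1}\le\frac{3H_B}{q},$$
where we used $q\le2N\le B$. Summing over $x\in S_u\triangle S_v$ replaces (3) by
$$\Pr[uv\text{ is cut}]\le3H_BJ_{uv}+2/N .$$

With the parameters of Section 4, we have $H_B=O(\log m)$. By (4), the expected number of cut edges is $O_h\big(dn(\log m)^{3/2}/m\big)$. A suitable $m=O_h\big(\varepsilon^{-1}\log^{3/2}(2/\varepsilon)\big)$ makes this at most $\varepsilon dn/3$, and Markov's inequality applies. The seed has $4\log_2|\mathbb F|=O_h(\log(2/\varepsilon)+\log\log n)$ bits. ∎
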